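\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\ve{\varepsilon}
\def\Z{\mathbb{Z}}
\def\Sym{\mathfrak{S}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}

\title{Partial mirror symmetry with few relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a presentation for every finite factorizable inverse monoid, and so for finite reflection monoids and Renner monoids, with no hypothesis on the lattice of idempotents. When this lattice is atomic, the presentation has in each non-unit $\mathcal J$-class at most twice as many relations as any presentation must have. We then find the exact minimum number of relations, beyond those for the units, for the Coxeter arrangement monoid of every finite Coxeter group. We do the same for the Renner monoids of the symplectic monoids.
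\end{abstract}

\section*{Introduction}

A finite reflection group can be presented from a diagram that fits in a margin. One would like the monoids of partial mirror symmetry to be nearly as cheap, and to know when no further saving is possible.

These \emph{reflection monoids} were introduced by Everitt and Fountain \cite{EF10}. In \cite[\S3]{EF} they present those whose idempotents form a graded atomic lattice, by thinning out the presentation of Easdown, East and FitzGerald \cite{EEF} for factorizable inverse monoids. They work through the arrangement monoids of types $A$, $B$ and $D$, where the number of relations grows with the rank. They also treat the classical Renner monoids, where it can grow exponentially. Other presentations are due to FitzGerald \cite{Fitz} for the arrangement monoid of type $A$, and to Godelle \cite{God} for Renner monoids. Recently Arcis \cite{Arcis} has studied a relative of the arrangement monoid, with all reflection subgroups in place of the parabolic ones.

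The closest work on how many relations are \emph{necessary} is by Aird, Mitchell and Whyte \cite{AMW}. Among other things they show that the symmetric inverse monoid, which is the Boolean reflection monoid of type $A$, needs exactly three relations beyond those of the symmetric group. We know of no such result for other families of reflection monoids.

Our main results are Theorems \ref{thm:pres} and \ref{thm:lower}. The first presents an arbitrary finite factorizable inverse monoid. Where the theorem of \cite{EF} applies, ours never uses more relations. The second assumes atomic idempotents, as \cite{EF} does, and shows that no presentation, on any generating set, can have fewer than half as many non-unit relations as ours. This holds one $\mathcal J$-class at a time, so it also identifies exactly the classes in which relations are needed.

We do not remove the factor of two in general, but we do so in the principal examples. Theorem \ref{thm:arr} gives the exact minimum for the arrangement monoid of every finite Coxeter group. In types $A_n$, $B_n$ and $D_n$ with $n\geq5$ it is $4$, $12$ and $7$, and in type $E_8$ it is $7$. Above rank two, the only parabolic subgroups that call for a relation are those of types $D_4$, $E_6$, $E_8$, $F_4$, $H_3$ and $H_4$. For the Renner monoid of $\mathbf{MSp}_{2\ell}$, $\ell\geq3$, the minimum is $\ell+2$ (Theorem \ref{thm:renner}). Throughout we count relations and make no attempt to minimize their lengths.

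Several ideas are borrowed. The saturated sets of \S\ref{sec:idem} are an equivariant form of the quasi-closed sets behind the Guigues--Duquenne basis of a closure system \cite{GD,Wild}. Three devices come from the treatment of symmetric groups in \cite{AMW}: making one relation do the work of several, conjugating a generator to its square, and getting lower bounds from the leading unit of a word.

\section{Reflection monoids}\label{sec:monoids}

Let $M$ be a finite inverse monoid with units $W$ and idempotents $E$. We assume that $M$ is \emph{factorizable}, that is, $M=EW$. As in \cite{EF} we write $e\leq f$ when $ef=f$, so that products are joins and the identity $1$ is the least element of $E$. Put $e^w=w^{-1}ew$ and
\[
N_e=\{w\in W\mid e^w=e\},\qquad W_e=\{w\in W\mid ew=e\}.
\]
Then $W_e$ is a normal subgroup of $N_e$, we have $W_f\subseteq W_e$ for $f\leq e$, and
\begin{equation}\label{eq:equal}
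ew=e'w'\iff e=e'\text{ and }w'w^{-1}\in W_e .
\end{equation}
The $\mathcal J$-classes are the sets $WeW$. We say that the elements of $WeW$ have \emph{class $e$}.

For the motivating example, let $W\subset GL(V)$ be a finite reflection group. Let $\cS$ be a finite $W$-invariant set of subspaces that contains $V$ and is closed under intersection. The reflection monoid $M(W,\cS)$ consists of the restrictions of elements of $W$ to members of $\cS$. Here $E$ is $\cS$ under reverse inclusion, and $N_e$ and $W_e$ are the setwise and pointwise stabilizers of the subspace $e$.

In a monoid presentation of $M$, the class of a relation is the class of the element that its two sides represent. A product is a unit only when all its factors are, so the relations of class $1$ present $W$. We do not count these. Over all monoid presentations of $M$, on all generating sets, let $r(M)$ be the least number of remaining relations, and for $e\neq1$ let $r_e$ be the least number of class $e$. Clearly $r(M)\geq\sum r_e$, summed over the orbits of $W$ on $E\setminus\{1\}$.

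Call $a\neq1$ in $E$ \emph{irreducible} if the product $a_*$ of all the $f<a$ is different from $a$. All other $e\neq 1$ are \emph{reducible}. Let $A$ be the set of irreducibles and $A_e=\{a\in A\mid a\leq e\}$, so that $e$ is the product of $A_e$. The \emph{atoms} are the $a\in A$ with $a_*=1$, and $E$ is \emph{atomic} if there are no other irreducibles.

Choose a set $O_1$ of representatives for the $W$-orbits on $A$, and a symbol $x_a$ for each $a\in O_1$. Let $F$ be the free product of $W$ with the free monoid on these symbols. Let $\pi:F\to M$ be the surjection that is the identity on $W$ and sends $x_a$ to $a$. A \emph{letter} is an element $x_a^w=w^{-1}x_aw$ of $F$, its \emph{value} is $a^w$, and a \emph{word} is a possibly empty product of letters. Moving units to the right shows that every element of $F$ is uniquely $uw$, with $u$ a word and $w\in W$. The \emph{support} of $uw$ is the set of values of the letters of $u$, and its \emph{level} is the product $e$ of these values. Thus $\pi$ sends $uw$ to $ew$.

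\section{Idempotents}\label{sec:idem}

This section attaches a number $n_e$ to each $e\neq1$. It will be the number of relations of class $e$ in our presentation.

Say that $k_1,\dots,k_m\in W_e$ \emph{fill} $W_e$ if their $N_e$-conjugates, together with the groups $W_f$ for $f<e$, generate $W_e$. Let $d_e\geq0$ be the least possible $m$. For a finite group $G$, let $d(G)$ be the least size of a generating set.

Now let $e$ be reducible. A \emph{pair} for $e$ is a set $\{a,b\}\subseteq A_e$ with $ab=e$. It is \emph{reversible} if some unit interchanges $a$ and $b$, and such a unit necessarily lies in $N_e$. A set $U\subseteq A_e$ with product $e$ is \emph{saturated} if
\begin{quote}
whenever a subset of $U$ has product $f<e$, we have $A_f\subseteq U$ and $U$ is invariant under $W_f$.
\end{quote}
For instance $A_e$ is saturated. A \emph{core} is a minimal saturated set that is different from $A_e$ and contains no reversible pair.

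If two saturated sets contain a common subset with product $e$, then their intersection is saturated. Hence
\begin{equation}\label{eq:unique}
\text{a subset of $A_e$ with product $e$ lies in at most one core.}
\end{equation}
Let $p_e$, $q_e$ and $c_e$ be the numbers of $N_e$-orbits of irreversible pairs, reversible pairs and cores. Define
\[
n_e=\begin{cases}
1+\max\{d(N_e),\,d_e\},&e\text{ irreducible},\\
p_e+\max\{q_e+c_e,\,d_e\},&e\text{ reducible}.
\end{cases}
\]

\section{A presentation for reflection monoids}\label{sec:pres}

Make the following choices.
\begin{description}
\item[(P1).] Fix a monoid presentation $\langle S\mid R_W\rangle$ of $W$, such as the Coxeter presentation if $W$ is a real reflection group. Units occurring in relations stand for words in $S$.
\item[(P2).] For $a,b,\ldots\in A$ fix letters $\alpha,\beta,\ldots$ with these values. For $U\subseteq A$ let $\ve_U$ be the product of the corresponding letters in some order, and put $\ve_e=\ve_{A_e}$. In particular $\ve_1$ is empty.
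\item[(P3).] For $a\in O_1$ and $m=n_a-1$, choose generators $g_1,\dots,g_m$ of $N_a$, and elements $k_1,\dots,k_m$ filling $W_a$. Repetitions and the identity are allowed.
\item[(P4).] For one $e$ from each $W$-orbit of reducible idempotents, choose representatives of the $N_e$-orbits of pairs and of cores. Choose a list of $\max\{q_e+c_e,d_e\}$ elements filling $W_e$. Allot one entry $k$ of the list to each representative reversible pair and one to each representative core. Any entries left over are \emph{spare}.
\end{description}

\begin{theorem}\label{thm:pres}
Every finite factorizable inverse monoid $M$ has a presentation with
\begin{align*}
\text{generators:}\quad&s\in S,\quad x_a\ (a\in O_1),\\
\text{relations:}\quad&R_W,&&\text{(Units)}\\
&x_a=\ve_{a_*}x_ax_a\ve_{a_*}\quad(a\in O_1),&&\text{(Idem1)}\\
&g_i^{-1}x_ag_i=x_ak_ix_a\quad(a\in O_1,\ 1\leq i<n_a),&&\text{(RefIdem)}\\
&\alpha\beta=\beta\alpha\quad(\{a,b\}\text{ irreversible}),&&\text{(Idem2)}\\
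&\alpha\beta=\beta\,\ve_ek\,\alpha\quad(\{a,b\}\text{ reversible}),&&\text{(Idem3)}\\
&\ve_U=\ve_ek\quad(U\text{ a core}),&&\text{(Idem4)}\\
&\ve_e=\ve_ek\quad(k\text{ spare}),&&\text{(Iso)}
\end{align*}
where the last four families range over the choices in (P4). There are $n_e$ relations of class $e$ for each $e\neq1$.
\end{theorem}

The relations all hold in $M$. To see that they suffice we work upwards through $E$.

Let $M'$ be a quotient of $F$ by relations that hold in $M$. Call $e$ \emph{settled} if all words of level $e$ have the same image $[e]$ in $M'$, and $[e]k=[e]$ for all $k\in W_e$. The identity is settled. If $e$ is settled then so is $e^w$, with $[e^w]=[e]^w$. Moreover $[e]$ is then idempotent, it absorbs on both sides every letter with value $\leq e$, and $k[e]=[e]k=[e]$ for $k\in W_e$.

\begin{lemma}\label{lem:irr}
Let $a\in O_1$, and suppose that all $f<a$ are settled. If the relations of class $a$ in Theorem \ref{thm:pres} hold in $M'$, then $a$ is settled.
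\end{lemma}

\begin{proof}
Let $x$ be the image of $x_a$. As $[a_*]$ is idempotent, (Idem1) gives first $[a_*]x=x[a_*]=x$ and then $x=x^2$.

For idempotents of $M'$ write $y\preceq y'$ if $yy'=y'y=y$. This is a partial order, and conjugation by units preserves it. For $g=g_i$, (RefIdem) gives $x^g\preceq x$. If $g$ has order $n$ then
\[
x=x^{g^n}\preceq\dots\preceq x^g\preceq x,
\]
so $x^g=x$. Thus $x$ commutes with $N_a$, and $x=xk_ix=xk_i$.

The units $k$ with $xk=x$ form a subgroup normalized by $N_a$. It contains the $k_i$, and it contains $W_{a_*}$ because $x=x[a_*]$. So it contains $W_a$.

Finally, a word of level $a$ has at least one letter of value $a$, and each such letter has image $x$. Its other letters have values $\leq a_*$, and are absorbed by $x$. So the word has image $x$.
\end{proof}

\begin{lemma}\label{lem:sat}
Let $e$ be reducible. Suppose that all $f<e$ are settled, and that the $[a]$ with $a\in A_e$ commute. If $z$ is the image of a word of level $e$, then $U(z)=\{a\in A_e\mid z[a]=z\}$ is a saturated set containing the support of the word.
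\end{lemma}

\begin{proof}
The $[a]$ are commuting idempotents, so $U(z)$ contains the support and has product $e$. If a subset of $U(z)$ has product $f<e$, then $z[f]=z$. Hence $A_f\subseteq U(z)$, and $zk=z$ for $k\in W_f$. For such $k$ and $a\in U(z)$ we get $z[a^k]=zk^{-1}[a]k=z$.
\end{proof}

\begin{lemma}\label{lem:red}
Let $e$ be as in (P4), and suppose that all $f<e$ are settled. If the relations of class $e$ in Theorem \ref{thm:pres} hold in $M'$, then $e$ is settled.
\end{lemma}

\begin{proof}
We first show that $[a]$ and $[b]$ commute for $a,b\in A_e$. If $ab<e$ this holds because $ab$ is settled. Otherwise we may conjugate by $N_e$ and assume that $\{a,b\}$ is a representative pair. The irreversible case is (Idem2). In the reversible case, (Idem3) shows that $[a][b]$ is unchanged on multiplying by $[b]$ on the left or by $[a]$ on the right:
\[
[b][a][b]=[a][b]=[a][b][a].
\]
Conjugating the first equality by a unit that interchanges $a$ and $b$ gives $[a][b][a]=[b][a]$. So $[a][b]=[b][a]$.

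It follows that the image $Z$ of $\ve_e$ commutes with $N_e$ and absorbs each $[a]$, $a\in A_e$. In particular $[b]Zk[a]=Z[a^{k^{-1}}]k=Zk$ for $k\in W_e$. Thus each relation (Idem3), (Idem4) or (Iso) reads $z=Zk$, where $z$ is a product of $[a]$'s. Multiplying on the left by $Z$ gives $Z=Zk$, and hence $z=Z$. We draw two conclusions.

First, $Zk=Z$ for every entry $k$ of the list in (P4). This also holds for the $N_e$-conjugates of these entries, and for $k\in W_f$ with $f<e$, since $Z=Z[f]$. So it holds throughout $W_e$.

Second, conjugating by $N_e$ shows that $\ve_U$ has image $Z$ whenever $U$ is a reversible pair or a core. Let $z$ be the image of any word of level $e$. By Lemma \ref{lem:sat}, $U(z)$ contains a minimal saturated set. This set is $A_e$, or is a core, or contains a reversible pair. In each case $z=zZ=Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
Let $M'$ be the monoid presented. By induction on $E$, Lemmas \ref{lem:irr} and \ref{lem:red} show that every $e$ is settled. So every element of $M'$ has the form $[e]w$, and depends only on $e$ and the coset $W_ew$. By (\ref{eq:equal}), the surjection $M'\to M$ is injective.
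\end{proof}

\begin{remark}
The proof allows us to trade the relations of class $e$ for any other valid relations that settle $e$ once all $f<e$ are settled. We say that such relations \emph{suffice at $e$}. If for every $e$ there are $r_e$ relations of class $e$ that suffice at $e$, then $r(M)=\sum r_e$.
\end{remark}

\section{Lower bounds}\label{sec:lower}

For reducible $e$, let $c_e^0$ be the number of $N_e$-orbits of cores that contain no pair at all.

\begin{theorem}\label{thm:lower}
Let $M$ be a finite factorizable inverse monoid with $E$ atomic.
\begin{enumerate}
\item If $a$ is an atom, then $r_a\geq\max\{1,d(N_a),d_a\}$.
\item If $e$ is reducible, then $r_e\geq d_e$ and $2r_e\geq 2p_e+q_e+c_e^0$.
\end{enumerate}
Consequently $r_e\leq n_e\leq2r_e$ for every $e\neq1$, and the presentation of Theorem \ref{thm:pres} has at most $2\,r(M)$ relations besides (Units).
\end{theorem}

We first dispose of the choice of generators.

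\begin{lemma}\label{lem:gens}
Let $E$ be atomic and let $\langle X\mid R\rangle$ be a monoid presentation of $M$. Then $\ker\pi$ is generated by a set of relations in $F$ having no more members of each class than $R$.
\end{lemma}

\begin{proof}
Write $a\in O_1$ as a product of generators. As $a$ is an atom, one of the factors represents an element $gag'$ with $g,g'\in W$. Define $\theta:X^*\to F$ by sending one such generator to $gx_ag'$, for each $a\in O_1$. Send every other generator to any preimage under $\pi$ of the element it represents. The image of $\theta$ contains $W$, hence each $x_a$, so $\theta$ is onto. Since $\theta$ followed by $\pi$ is the given map $X^*\to M$, the image of $R$ generates $\ker\pi$.
\end{proof}

So fix a set of relations generating $\ker\pi$, and discard those of class $1$, which are trivial in $F$. By (\ref{eq:equal}), after right multiplication by a unit, each relation reads $u=vk$. Here $u,v$ are non-empty words of the same level $f$, and $k\in W_f$. Close the list under conjugation by $W$, and under the reversal that replaces $u=vk$ by $v=uk^{-1}$. Two elements of $F$ then have the same image in $M$ exactly when they are connected by a sequence of \emph{moves}
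\begin{equation}\label{eq:move}
u_1\,u\,u_2\cdot w\ \longrightarrow\ u_1\,v\,u_2^{k^{-1}}\cdot kw,
\end{equation}
with $u_1,u_2$ words and $u=vk$ on the enlarged list. We call $f$ the level of the move. A move applied to an element of level $e$ has level $f\leq e$.

Suppose that $r$ of the original relations have class $e$. After conjugation they read $u^{(i)}=v^{(i)}k_i$ for $1\leq i\leq r$, with level exactly $e$. We call $u^{(i)}$ and $v^{(i)}$ their \emph{sides}. The moves of level $e$ use only the $N_e$-conjugates of these $r$ relations and their reversals.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{Units.} Let $H$ be generated by the $W_f$ for $f<e$ and the $N_e$-conjugates of the $k_i$. A move applied to an element $uw$ of level $e$ preserves the coset $Hw$. As $\ve_e$ is connected to $\ve_ek$ for all $k\in W_e$, we have $H=W_e$. So $r\geq d_e$, whether or not $e$ is an atom.

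\emph{Atoms.} Let $e=a\in O_1$ and $x=x_a$. The letters of value $a$ are the $x^g$ with $g\in N_a$, and these are distinct in $F$. Every move on an element of level $a$ has level $a$. Since $x$ is connected to $x^2$, we have $r\geq1$.

Conjugate the $i$th relation so that $u^{(i)}$ begins with $x$. Then $v^{(i)}$ begins with $x^{h_i}$ for some $h_i\in N_a$. A move either preserves the first letter $x^g$ of an element, or changes $g$ to $h_i^{\pm1}g$. As $x$ is connected to every $x^g$, the $h_i$ generate $N_a$. This proves part 1.

\emph{Pairs.} Now let $e$ be reducible. For an ordered pair $(a,b)$ of atoms with $ab=e$, say that $uw$ has \emph{type $(a,b)$} if the values of the letters of $u$ are, in order, one or more $a$'s followed by one or more $b$'s.

Apply a move (\ref{eq:move}) of level $f<e$ to an element of this type. The factor replaced has only $a$'s or only $b$'s, so $f=a$ or $f=b$. As $f$ is an atom, all letters of $v$ have value $f$, and $k\in W_f$ fixes $f$. If $f=b$ the type is unchanged. If $f=a$ it becomes $(a,b)^{k^{-1}}$. Either way it stays in the same $N_e$-orbit.

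But $\alpha\beta$ is connected to $\alpha\beta\alpha$, which has no type. So some move of level $e$ is applied to an element whose type lies in the orbit of $(a,b)$, and the factor it replaces has that same type. Thus each of the $2p_e+q_e$ orbits of ordered pairs contains the type of some side.

\emph{Cores.} Let $U$ be a core. Apply a move (\ref{eq:move}) of level $f<e$ to an element of level $e$ with support in $U$. Then $f$ is the product of a subset of $U$. So the support of $v$ lies in $A_f\subseteq U$, and $k$ preserves $U$. The support therefore remains in $U$.

But $\ve_U$ is connected to $\ve_e$, and $U\neq A_e$. So some move of level $e$ replaces a factor with support in $U$. Thus some side has its support in an $N_e$-conjugate of $U$.

\emph{Counting.} A side has at most one type, and by (\ref{eq:unique}) its support lies in at most one core. If it has a type, that core contains a pair. So the $2r$ sides number at least $2p_e+q_e+c_e^0$, which proves part 2.

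For the consequence, part 1 gives $n_a\leq r_a+1\leq2r_a$. For reducible $e$, a core that contains a pair contains an irreversible one, and is determined by it. So $c_e\leq c^0_e+p_e$, and part 2 gives $p_e+q_e+c_e\leq2r_e$. Part 2 also gives $p_e\leq r_e$ and $d_e\leq r_e$, so $p_e+d_e\leq 2r_e$. Hence $n_e\leq 2r_e$.
\end{proof}

\begin{remark}
The same argument shows that the presentation of \cite[\S3]{EF} has at least $n_e$ relations of each class $e$. We read its dependence relations as ranging over all independent sets of atoms, as in the lattice presentation of \cite[\S2.1]{EF} from which they come.

At an atom, its relation $a^2=a$ contributes only the identity to the $h_i$ and the $k_i$, so there are at least $\max\{d(N_a),d_a\}$ others. At a reducible $e$ it has $p_e+q_e$ commuting relations, and these change neither supports nor units. In each of its other relations of class $e$, the support of one side contains that of the other. By (\ref{eq:unique}) such a relation serves at most one orbit of cores. So there are at least $\max\{c_e,d_e\}$ of them.
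\end{remark}

\section{Boolean reflection monoids}\label{sec:boolean}

From now on $E$ is atomic. For an atom, Theorem \ref{thm:lower} leaves only the possibilities $r_a=n_a$ and $r_a=n_a-1$. We decide between them in the cases needed below, and then illustrate with the Boolean monoids.

For a finite Coxeter group $L$, let $\nu(L)$ be the number of conjugacy classes of reflections, so that $L/[L,L]\cong(\Z/2)^{\nu(L)}$. We use a theorem of Burness, Guralnick and Harper \cite{BGH}: if every proper quotient of a finite group is cyclic, then every non-trivial element of it belongs to a generating pair.

\begin{lemma}\label{lem:odd}
A finite Coxeter group $L$ is generated by $\nu(L)$ elements together with one element $c$ of odd order (possibly $c=1$).
\end{lemma}

\begin{proof}
Given such generators, the $\langle c\rangle$-conjugates of the first $\nu(L)$ of them generate a normal subgroup of odd index. This is all of $L$, since $L$ is generated by involutions. Hence the statement passes to direct products, taking $c$ to be the product of the $c$'s of the factors. So let $L$ be irreducible.

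For $\Sym_n$ take $(1,2)$, and let $c$ be $(1,\dots,n)$ or $(2,\dots,n)$, whichever has odd length. For $B_n$ add a sign change. For $D_n$ take the same $c$ and the signed permutation
\[
v_1\mapsto v_2,\qquad v_2\mapsto-v_1,\qquad v_3\mapsto-v_3 .
\]
These generate $\Sym_n$ modulo sign changes, and the square of the second changes exactly two signs. For $I_2(m)$ take two generating reflections if $m$ is even, and a reflection and a generating rotation if $m$ is odd. For $F_4$, with $s_1,\dots,s_4$ in order along the diagram, take $s_1s_4$, $s_3$ and $c=s_1s_2$, and note that $(s_1s_4s_3)^3=s_1$.

In types $E_6$, $E_7$, $E_8$, $H_3$ and $H_4$ we have $\nu(L)=1$. The quotient of $L$ by its centre $C$ is respectively
\[
\mathrm{PSU}_4(2).2,\quad \mathrm{Sp}_6(2),\quad \Omega_8^+(2).2,\quad \mathrm{Alt}_5,\quad \mathrm{Alt}_5\wr\Z/2 .
\]
Every proper quotient of these groups has order at most $2$. Take $c$ of order $3$. By \cite{BGH} there is an $h$ with $\langle c,h\rangle C=L$. Then $\langle c,h\rangle$ contains $[L,L]$, which has index $2$. If it equals $[L,L]$, then there is a $z\in C\setminus[L,L]$, and $\langle c,hz\rangle=L$.
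\end{proof}

\begin{lemma}\label{lem:atom}
Let $a$ be an atom. In each of the following cases, $r_a$ relations suffice at $a$.
\begin{enumerate}
\item $W_a=1$ and $N_a\cong\Sym_n$ with $n\geq3$. Here $r_a=2$.
\item $W_a=\langle t\rangle$ has order $2$, and $N_a=\langle t\rangle\times L$ with $L$ a finite Coxeter group. Here $r_a=\max\{2,\nu(L)+1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=x_a$. To settle $a$ we must show that $x$ is idempotent, commutes with $N_a$ and absorbs $W_a$.

For part 1, Theorem \ref{thm:lower} gives $r_a\geq d(\Sym_n)=2$. Following \cite{AMW}, impose $x^h=x$ and $x^g=x^2$, where $h=(1,2)$ and $g=(1,\dots,n)$. Then $x=x^{2^n}$, so the positive powers of $x$ form a cyclic group, on which $\Sym_n$ acts by conjugation. The kernel of the action contains a transposition, so it is everything. Hence $x=x^2$.

For part 2, suppose first that $L=1$. Then $n_a=2$, so two relations suffice. Send an element $uw$ with image $a$ to $(\text{length of }u,\,w)\in\Z\times W_a$. As $N_a$ is abelian, all the moves arising from one relation change this by a fixed element or its inverse. Since $x$ is connected to $x^2$ and to $xt$, these fixed elements generate $\Z\times\Z/2$. So $r_a\geq2$.

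Now let $\nu=\nu(L)\geq1$. Then $r_a\geq d(N_a)\geq\nu+1$. Take generators $h_1,\dots,h_\nu,c$ of $L$ as in Lemma \ref{lem:odd}, with $c$ of odd order $n$, and impose
\begin{equation}\label{eq:atom}
x^{tc}=x^2,\qquad x^{h_1}=xt,\qquad x^{h_i}=x\quad(2\leq i\leq\nu).
\end{equation}
Since $(tc)^n=t$, we get $x^t=x^{2^n}$ and $x=x^{4^n}$. So the positive powers of $x$ form a cyclic group $C$ of odd order, normalized by $t$. Let $z$ be its identity. Then $C\cup Ct$ is a group in which $C$ has index at most $2$.

The element $xt$ is a conjugate of $x$, so $(xt)^{4^n}=xt$. Thus $xt$ has odd order in this group, and lies in $C$. Then $zt\in C$ and $(zt)^2=z$, so $zt=z$. This gives $xt=tx=x$.

Now $x^c=x^2$ and each $h_i$ commutes with $x$, so $L$ acts on $C$ by conjugation. As $\mathrm{Aut}(C)$ is abelian, the action factors through the $2$-group $L/[L,L]$. Therefore $c$ acts trivially, and $x^2=x$.
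\end{proof}

The Boolean monoids have as idempotents the coordinate subspaces of $\mathbb R^n$. Let $W$ be $\Sym_n$ with $n\geq4$, or the group of type $B_n$ with $n\geq3$. There is one orbit of idempotents $e$ in each codimension $j$. For $j=1$, Lemma \ref{lem:atom} gives $r_e=2$ for $\Sym_n$ and $r_e=3$ for $B_n$.

For $j\geq2$ the only subset of $A_e$ with product $e$ is $A_e$, so there are no cores. If $j=2$ there is one pair, which is reversible, and a transposition fills $W_e$. So $n_e=r_e=1$. If $j>2$ there are no pairs and $d_e=0$, so $n_e=0$.

Thus $r(M)=4$ in type $B$. In type $A$ we recover the value $r(M)=3$ of \cite{AMW}.

\section{Coxeter arrangement monoids}\label{sec:arr}

Let $W$ be a finite real reflection group and $\cH$ the intersection lattice of its reflecting hyperplanes. By Steinberg's theorem \cite{St}, the pointwise stabilizer of any subspace is generated by reflections. So $e\mapsto W_e$ identifies $\cH$ with the lattice of parabolic subgroups, and the atoms with the reflections. In particular $d_e=0$ when $e$ has rank at least $2$.

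For a reflection $t$, let $L_t$ be the stabilizer of a root of $t$. It is generated by the reflections in the roots orthogonal to that root.

\begin{theorem}\label{thm:arr}
For every finite real reflection group $W$ we have $r(M(W,\cH))=\sum\rho(P)$, summed over the conjugacy classes of non-trivial parabolic subgroups $P$, where
\[
\rho(P)=\begin{cases}
\max\{2,\nu(L_t)+1\},&P=\langle t\rangle\text{ of rank one},\\
m/2,&P\text{ of type }I_2(m),\ m\geq2\text{ even},\\
\lceil(m-1)/4\rceil,&P\text{ of type }I_2(m),\ m\geq3\text{ odd},\\
1,&P\text{ of type }D_4,\ E_6,\ E_8,\ F_4\text{ or }H_3,\\
2,&P\text{ of type }H_4,\\
0,&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Here $I_2(2)=A_1^2$, $I_2(3)=A_2$ and $I_2(4)=B_2$. For each $P=W_e$ we show that $r_e\geq\rho(P)$, and exhibit $\rho(P)$ relations that suffice at $e$. In rank one this is Lemma \ref{lem:atom}, since the stabilizer of the hyperplane of $t$ is $\langle t\rangle\times L_t$.

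\subsection{Rank two}\label{sec:rank2}

Let $P=W_e$ have type $I_2(m)$. Number its reflections $t_i$, $i\in\Z/m$, so that the $i$th hyperplane $a_i$ makes an angle $i\pi/m$ with $a_0$. Any two distinct $a_i$ form a pair for $e$. The $P$-orbits of ordered pairs are represented by
\[
(a_0,a_\delta)\quad\text{and, for $m$ even, also}\quad(a_1,a_{1+\delta}),\qquad 1\leq\delta\leq m/2 .
\]
The group $N_e$ preserves angles. If $m\geq4$ is even then $t_0$ and $t_1$ are not conjugate in $W$. Indeed, we may take them to be simple reflections, and since the diagram of $W$ is a forest, no path of odd edges joins them.

So $N_e$ has $(m-1)/2$ orbits on ordered pairs for $m$ odd, and $m$ orbits for $m\geq4$ even. For $m=2$ it has at least one. By Theorem \ref{thm:lower}, $r_e\geq\rho(P)$.

Now impose the $\rho(P)$ relations
\begin{align*}
\alpha_0\alpha_\delta&=\alpha_1\alpha_{\delta+1}\quad(1\leq\delta\leq m/2),&&\text{if $m$ is even},\\
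\alpha_0\alpha_\delta&=\alpha_1\alpha_{\delta+2}\quad(1\leq\delta\leq(m-1)/2,\ \delta\text{ odd}),&&\text{if $m$ is odd}.
\end{align*}
Every $P$-orbit of ordered pairs occurs as a side. Assume that the atoms are settled, and let $z$ be the common image of the two sides of one of these relations.

Since $t_i[a_i]=[a_i]$, we have $t_0z=t_1z=z$, and so $wz=z$ for all $w\in P$. Also $[a_0]z=[a_1]z=z$, and conjugating by $P$ gives $[a_i]z=z$ for all $i$. The same argument works on the right, because $t_\delta$ and $t_{\delta+1}$ generate $P$, as do $t_\delta$ and $t_{\delta+2}$ when $m$ is odd.

Thus $z$ is a zero of the submonoid generated by $P$ and the $[a_i]$. A monoid has at most one zero, so $z$ is the same for all the relations. It is fixed under conjugation by $P$, so $[a_i][a_j]=z$ whenever $i\neq j$. Every word of level $e$ has two adjacent letters with different values, and so has image $z$. Hence $e$ is settled.

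\subsection{Higher rank}

Let $P=W_e$ have rank $n\geq3$. There are no pairs, so only the cores matter. Call a reflection subgroup $W'\subseteq P$ \emph{saturated} if it has rank $n$ and each of its proper parabolic subgroups is parabolic in $P$. It is enough to check this for the subgroups obtained by deleting one node from the diagram of $W'$.

\begin{lemma}\label{lem:satgroup}
The saturated subsets of $A_e$ are the sets of reflections of the saturated subgroups of $P$.
\end{lemma}

\begin{proof}
Let $U$ be saturated. Taking $f$ to be an atom in the definition shows that $U$ is invariant under conjugation by its own elements. So $U$ is the set of all reflections in $W'=\langle U\rangle$, and this group has rank $n$. The reflections of a proper parabolic subgroup $P'$ of $W'$ have a join $f<e$. Then $A_f\subseteq U$, so $W_f\subseteq W'$. As $W_f$ fixes the fixed space of $P'$ pointwise, $P'=W_f$.

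Conversely, let $W'$ be saturated, and let some of its reflections have join $f<e$. The group $W'\cap W_f$ is a proper parabolic subgroup of $W'$ with fixed space $f$. It is parabolic in $P$, so it equals $W_f$. Thus $W_f\subseteq W'$, which gives both conditions in the definition.
\end{proof}

We take the following facts from the classification of reflection subgroups by Douglass, Pfeiffer and R\"ohrle \cite{DPR}.
\begin{description}
\item[(R1).] In type $A$ every reflection subgroup is parabolic. In type $B_n$ a reflection subgroup of rank $n$ is a product of groups $B_j$ $(j\geq1)$ and $D_j$ $(j\geq2)$ acting on disjoint sets of coordinates.
\item[(R2).] In $H_3$ the non-parabolic reflection subgroups form one conjugacy class, of type $A_1^3$.
\item[(R3).] In $H_4$ the proper reflection subgroups of rank $4$ form six conjugacy classes, of types $H_3\times A_1$, $D_4$, $A_1^4$, $A_4$, $A_2^2$ and $I_2(5)^2$.
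\end{description}

\begin{proposition}\label{prop:cores}
Up to conjugacy in $P$, the proper saturated subgroups of a finite real reflection group $P$ of rank at least $3$ are
\[
A_1^4\subset D_4,\quad A_2^3\subset E_6,\quad A_4^2\subset E_8,\quad A_2^2\subset F_4,\quad A_1^3\subset H_3,\quad A_4,\ A_2^2,\ I_2(5)^2\subset H_4,
\]
with one class for each entry.
\end{proposition}

\begin{proof}
Let $W'\neq P$ be saturated. If $P=P_1\times P_2$ is reducible, then $W'=W_1'\times W_2'$ with $W_i'$ of full rank in $P_i$. Each $W'_i$ is parabolic in $P$, so equals $P_i$, a contradiction. Thus $P$ is irreducible.

We also note that if $W'=W_1\times W_2$ is reducible, then both factors are parabolic in $P$. So $W_2$ contains every reflection of $P$ whose root is orthogonal to the roots of $W_1$. Hence
\begin{equation}\label{eq:factor}
\text{$W_1$ determines $W'$.}
\end{equation}

\emph{Types $A$ and $B$.} Type $A$ is excluded by (R1). In type $B_n$, (R1) shows that $W'$ has a factor $D_j$ or at least two factors of type $B$. So it has a parabolic subgroup $D_2$ or $B_1\times B_1$. This has rank $2<n$ and is not parabolic in $B_n$.

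\emph{Types $D$ and $E$.} Let $Q'\subseteq Q$ be the root lattices of $W'$ and $P$, with roots of squared length $2$, and let $\beta_1,\dots,\beta_n$ be simple roots for $W'$. In a simply laced system the roots are all the lattice vectors of squared length $2$. So $Q'\neq Q$.

The reflections in the $\beta_j$, $j\neq i$, generate a parabolic subgroup of $P$ exactly when these roots span a direct summand of $Q$. In one direction this holds because the simple roots of a parabolic subgroup extend to simple roots of $P$. In the other it follows from the description of roots just given. So saturation is equivalent to:
\begin{equation}\label{eq:coord}
\text{no $\lambda\in Q\setminus Q'$ has an integer coordinate in the basis $\beta_1,\dots,\beta_n$.}
\end{equation}

The coordinates of $\lambda$ are its inner products with the fundamental weights of $W'$. In types $D$ and $E$ the highest root is a fundamental weight, and it pairs integrally with $Q$. So every component of $W'$ has type $A$.

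For a component $A_{m-1}$, projection gives a homomorphism from $Q/Q'$ to the weight lattice of that component modulo its root lattice, which is $\Z/m$. The class $j$ has coordinates congruent to $-ij/m$ modulo $\Z$, for $1\leq i<m$. By (\ref{eq:coord}), every non-zero element of $Q/Q'$ maps to a generator. Therefore $m=|Q/Q'|$, and this is a prime $p$.

So $W'$ has type $A_{p-1}^{\,j}$ for some $j$. Comparing ranks and determinants,
\[
n=j(p-1),\qquad p^{\,j-2}=\det Q .
\]
The determinant is $4,3,2,1$ in types $D_n,E_6,E_7,E_8$. The only solutions are $D_4$ with $p=2$, $E_6$ with $p=3$, and $E_8$ with $p=5$.

In each of these three cases, delete from the extended Dynkin diagram the simple root $\gamma$ with coefficient $p$ in the highest root. What remains is a simple system $\beta_1,\dots,\beta_n$ of type $A_{p-1}^{\,j}$. We have $p\gamma=-\sum m_i\beta_i$, where the remaining marks $m_i$ are all prime to $p$ \cite[Planches]{Bour}. As $\gamma$ generates $Q/Q'$, condition (\ref{eq:coord}) holds. Uniqueness follows from (\ref{eq:factor}), since in each case the parabolic subgroups of type $A_{p-1}$ form a single class.

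\emph{Type $F_4$.} Every three nodes of the diagram of $W'$ must form a diagram $B_3$ or $A_2\times A_1$. The only finite diagrams of rank $4$ with this property are $F_4$ and $A_2^2$. The extended diagram gives a subgroup $A_2^2$ with one long and one short factor. A subgroup $A_2\times A_1$ of it has full rank in a parabolic subgroup of type $B_3$ or $A_2\times A_1$, and (R1) excludes the first. So this $A_2^2$ is saturated. Its factors represent both classes of parabolic subgroups of type $A_2$, so (\ref{eq:factor}) gives uniqueness.

\emph{Type $H$.} The case $H_3$ is immediate from (R2). A reflection subgroup of $H_4$ of rank at most $3$ has full rank in a proper parabolic subgroup. By (R1) and (R2) it is non-parabolic exactly when it has type $A_1^3$. So the saturated groups in (R3) are those whose diagrams do not have three pairwise non-adjacent nodes. These are the last three.
\end{proof}

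\subsection{The count}

\begin{proof}[Proof of Theorem \ref{thm:arr}]
Only rank at least $3$ remains, where $p_e=q_e=d_e=0$ and $c_e^0=c_e$. In $H_4$ the proper saturated subgroups have orders $120$, $36$ and $100$, so none contains another. Thus, by Lemma \ref{lem:satgroup} and Proposition \ref{prop:cores}, $c_e=3$ in type $H_4$, $c_e=1$ in types $D_4,E_6,E_8,F_4,H_3$, and $c_e=0$ otherwise. Theorem \ref{thm:lower} gives $r_e\geq\lceil c_e/2\rceil=\rho(P)$. When $c_e\leq1$, the relations of Theorem \ref{thm:pres} attain this.

In type $H_4$ let $U_1,U_2,U_3$ represent the three orbits of cores, and impose
\[
\ve_{U_1}=\ve_{U_2},\qquad \ve_{U_3}=\ve_e .
\]
Assume that all $f<e$ are settled, so that the $[a]$ with $a\in A_e$ commute. Let $z$ be the common image of the sides of the first relation. By Lemma \ref{lem:sat}, $U(z)$ is a saturated set containing $U_1\cup U_2$. So it is $A_e$, and $z$ is the image of $\ve_e$. All three relations (Idem4) now hold with $k=1$, and Lemma \ref{lem:red} settles $e$.

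The remark in \S\ref{sec:pres} completes the proof.
\end{proof}

Table \ref{tab} evaluates the sum for irreducible $W$, using the lists of parabolic classes in \cite{DPR}. In particular the monoid of uniform block permutations of $n\geq4$ points, which is the arrangement monoid of $\Sym_n$, needs exactly four relations beyond those of $\Sym_n$.

\begin{table}[ht]
\centering
\begin{tabular}{llcccc}
\hline
$W$&the groups $L_t$&rank $1$&rank $2$&rank $\geq3$&$r(M(W,\cH))$\\\hline
$A_1$&$1$&2&0&0&2\\
$A_n\ (n\geq3)$&$A_{n-2}$&2&2&0&4\\
$B_3$&$B_2,\ A_1^2$&$3+3$&4&0&10\\
$B_n\ (n\geq4)$&$B_{n-1},\ A_1\times B_{n-2}$&$3+4$&5&0&12\\
$D_4$&$A_1^3$&4&4&1&9\\
$D_n\ (n\geq5)$&$A_1\times D_{n-2}$&3&3&1&7\\
$E_6$&$A_5$&2&2&2&6\\
$E_7$&$D_6$&2&2&2&6\\
$E_8$&$E_7$&2&2&3&7\\
$F_4$&$B_3,\ B_3$&$3+3$&5&1&12\\
$H_3$&$A_1^2$&3&3&1&7\\
$H_4$&$H_3$&2&3&3&8\\
$I_2(m)$, $m$ odd&$1$&2&$\lceil(m-1)/4\rceil$&0&$2+\lceil(m-1)/4\rceil$\\
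$I_2(m)$, $m\geq4$ even&$A_1,\ A_1$&$2+2$&$m/2$&0&$4+m/2$\\\hline
\end{tabular}
\caption{The least number of non-unit relations for the Coxeter arrangement monoids.}\label{tab}
\end{table}

\paragraph{The Coxeter arrangement monoid of type $E_8$.}
Number the simple roots as in \cite{Bour}, and let $\alpha_1,\dots,\alpha_8$ be the letters for their hyperplanes. Let $\theta_4,\theta_6,\theta_8$ be the letters for the highest roots of the standard subsystems $D_4\subset E_6\subset E_8$. A presentation with the least number of non-unit relations consists of the Coxeter relations, the two relations (\ref{eq:atom}), and
\begin{gather*}
\alpha_1\alpha_2=\alpha_2\alpha_1,\qquad\alpha_1\alpha_3=\alpha_3\alpha_1,\qquad
\theta_4\alpha_2\alpha_3\alpha_5=\alpha_2\alpha_3\alpha_4\alpha_5,\\
\theta_6\alpha_1\alpha_2\alpha_3\alpha_5\alpha_6=\alpha_1\cdots\alpha_6,\qquad
\theta_8\alpha_1\alpha_2\alpha_3\alpha_4\alpha_6\alpha_7\alpha_8=\alpha_1\cdots\alpha_8 .
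\end{gather*}
The first two are the relations of \S\ref{sec:rank2}. In each of the last three, the letters on the left correspond to a generating set of reflections for a core $U$, and those on the right to one for $W_e$. By Lemmas \ref{lem:sat} and \ref{lem:satgroup} the right side has the same image as $\ve_e$. The left side is absorbed by $\ve_U$, so (Idem4) follows.

\section{Renner monoids}\label{sec:renner}

The Renner monoid of an irreducible reductive algebraic monoid with zero is a finite factorizable inverse monoid. Its idempotents form the face lattice of a polytope, which is atomic \cite[\S6.1]{EF}. So Theorem \ref{thm:pres} presents every such Renner monoid with at most twice the necessary number of non-unit relations. We finish with a classical family in which the minimum can be found exactly.

\begin{theorem}\label{thm:renner}
Let $R$ be the Renner monoid of $\mathbf{MSp}_{2\ell}$, with $\ell\geq3$. Then $r(R)=\ell+2$.
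\end{theorem}

For comparison, the presentation of $R$ in \cite[\S6.4]{EF} has more than $2^{\ell-1}$ relations.

\begin{proof}
We use the description in \cite[\S6.4]{EF}. The units are the signed permutations of $\{\pm1,\dots,\pm\ell\}$. The idempotents $e\neq1$ correspond to the subsets $J$ with $J\cap-J=\varnothing$. They multiply by intersection, and $W_e$ is the pointwise stabilizer of $J$. Call $i$ \emph{free} if $\pm i\notin J$. There is one orbit of idempotents for each number $j=0,\dots,\ell$ of free coordinates.

For $j=0$ we have the atoms, with $W_a=1$ and $N_a\cong\Sym_\ell$. By Lemma \ref{lem:atom} they contribute $2$.

Let $j\geq1$. Then $A_e$ is the set of ways of choosing a sign for each free coordinate, and $W_e$ is the group of signed permutations of these coordinates. The pairs for $e$ are the pairs of opposite choices. They form one orbit and are reversible, so $p_e=0$ and $q_e=1$. A sign change fills $W_e$ if $j=1$. A transposition fills it if $j>1$, as the sign changes then lie in groups $W_f$ with $f<e$. So $d_e\leq1$.

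We claim that every saturated set $U$ contains a pair. Choose $a,b\in U$ that differ on a set $K$ of coordinates of the largest possible size, and suppose that $|K|<j$. Then $f=ab<e$, so $U$ is invariant under $W_f$, and hence under all sign changes in $K$. As $U$ has product $e$, some $b'\in U$ differs from $a$ at a coordinate outside $K$. Changing signs of $b'$ within $K$ gives an element of $U$ that differs from $a$ in more than $|K|$ places, a contradiction.

Hence $c_e=0$ and $n_e=1$, and so $r_e=1$ by Theorem \ref{thm:lower}. Summing over $j$ and applying the remark in \S\ref{sec:pres} gives $r(R)=\ell+2$.
\end{proof}

\end{document}
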